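\documentclass[10pt, a4paper, notitlepage]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Gaussian process priors for periodic diffusions:\\ a direct proof of optimal rates and adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three theorems of Van Waaij and Van Zanten on posterior contraction for the periodic drift of a one-dimensional diffusion. A single argument covers Gaussian process priors with fixed hyperparameters, with a random scale and with a random regularity, under the original assumptions and with the original rates. The numerator in Bayes' formula is bounded by a Gaussian integral and the denominator by Jensen's inequality. No tests, entropy bounds, small ball estimates, isoperimetric inequalities or ergodic theorems are needed.
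\end{abstract}

\section{Introduction}

Diffusions with periodic drift are natural models for angles that evolve in time, and there is by now a sizeable literature on Bayesian methods for estimating such a drift. The data are a path $X^T=(X_t: t\in[0,T])$ of the stochastic differential equation (SDE)
\begin{equation}\label{eq: sde}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=0,
\end{equation}
driven by a Brownian motion $B$. A Gaussian process (GP) prior for $b$ was introduced in \cite{Papa}. A first contraction rate for it was derived in \cite{PSZ}, from differential equations for the posterior mean and covariance.

Van Waaij and Van Zanten \cite{WZ} sharpened this result. They showed that for a drift of Sobolev regularity $\beta>0$, a GP prior of the same regularity gives the rate $T^{-\beta/(1+2\beta)}$. They also obtained this rate without knowledge of $\beta$, by randomising either the scale or the regularity of the GP. Their proof rests on the general testing theorem of \cite{meulen} and on the uniform law of large numbers for periodic local time of \cite{PSZ}. To check the conditions of the testing theorem they use small ball asymptotics, reproducing kernel Hilbert spaces, the Borell--Sudakov inequality and the entropy of Sobolev balls, and they build a separate sieve for each hierarchical prior.

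Here we prove the same three theorems without any of these tools. The main step concerns the numerator in Bayes' formula. The log-likelihood ratio is a linear function of $b-b_0$ minus a quadratic one, where $b_0$ is the true drift. At low frequencies we simply maximise it, one coordinate at a time. At high frequencies we discard the quadratic term, and what remains can be integrated exactly against the Gaussian prior. The logarithm of the resulting bound is controlled by second moments of stochastic integrals. The same moments control the denominator, after an application of Jensen's inequality.

Two further observations keep the proof short. First, we need only the order of magnitude of the quadratic term, and not its limit. This follows from Brownian scaling, for every square integrable drift. Second, all three priors are naturally described by the frequency $m$ at which the prior variance drops to the noise level $1/T$. In the first case $m$ is deterministic, in the second it is a standard exponential variable, and in the third the hyperprior has density proportional to $e^{-m}$. Each case then takes a few lines.

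Several ingredients are borrowed. Treating numerator and denominator separately, and removing sets of tiny prior mass by Markov's inequality, is standard practice, see \cite{GGV}. The bound for the denominator is the usual variational one, as in \cite{Zhang}, and Gaussian comparison measures like ours are familiar from variational Bayes \cite{ZG}. Finite-dimensional approximation replaces entropy in \cite{GN}, where it serves to construct tests. Splitting at an effective dimension is common in the analysis of Gaussian priors, see for instance \cite{Knapik,SP}.

Arguments without tests have also been given before. In the present model, \cite{PSZ} treats fixed hyperparameters and needs an extra half degree of smoothness. Nickl and Ray \cite{NR} treat finite-dimensional Gaussian priors for periodic diffusions in any dimension, with rates that are optimal up to logarithmic factors. The recent Wasserstein method of \cite{DFG} concerns i.i.d.\ exponential families with fixed Gaussian priors. These results do not cover the hierarchical priors of \cite{WZ}, and the later adaptation results for empirical Bayes in \cite{Waaij} again rely on tests and sieves.

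Section \ref{sec: model} fixes the setting and Section \ref{sec: main} states the three theorems. The common part of the proof is in Section \ref{sec: aux}. It is applied to the individual priors in Sections \ref{sec: proof1}--\ref{sec: proof3}. The appendix deals with measurability.

\section{Model and prior}\label{sec: model}

Let $\dot L^2(\TT)$ consist of the $1$-periodic functions on $\RR$ with $\|b\|_2^2=\int_0^1b^2<\infty$ and $\int_0^1b=0$. For such a drift, \eqref{eq: sde} has a weak solution on $[0,\infty)$ whose law $P^b$ is unique (see \cite[Section 5.5]{KS}). The likelihood is given by Girsanov's formula
\begin{equation}\label{eq: lik}
p_b(X^T)=\exp\Big(\int_0^Tb(X_t)\,dX_t-\frac12\int_0^Tb^2(X_t)\,dt\Big).
\end{equation}
We always take $T>1$. Statements about the data refer to $P^{b_0}$, and $\EE$ is the corresponding expectation.

Fix any orthonormal basis $(\phi_k)$ of $\dot L^2(\TT)$ and write $h_k$ for the coefficients of a function $h$. For $\beta>0$, the Sobolev space $\dot H^\beta(\TT)$ consists of the $h\in\dot L^2(\TT)$ with $\sum k^{2\beta}h_k^2<\infty$. All priors have the form
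\begin{equation}\label{eq: p}
b=\sum_{k=1}^\infty\sigma_kZ_k\phi_k,\qquad \sigma_k=Lk^{-1/2-\alpha},
\end{equation}
with i.i.d.\ standard normal $Z_k$. The pair $(\alpha,L)\in(0,\infty)^2$ is independent of the $Z_k$. Its law may be degenerate and may depend on $T$. We write $\Pi$ for the joint law of $(\alpha,L,b)$.

As in \cite{WZ}, one may multiply the $\sigma_k$ by factors that lie between two fixed positive constants. This changes only the constants in the estimates below, and it accommodates the prior of \cite{Papa,PSZ}.

\section{Main results}\label{sec: main}

The posterior probability of a Borel set $F\subset\dot L^2(\TT)$ is
\begin{equation}\label{eq: post}
\Pi(F\given X^T)=\frac{\int_Fp_b(X^T)\,d\Pi}{\int p_b(X^T)\,d\Pi}.
\end{equation}
This requires a version of the likelihood that is jointly measurable in $b$ and the data. By Fubini's theorem all such versions give the same posterior almost surely. The next lemma, proved in the appendix, supplies a convenient one.

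\begin{lemma}\label{lem: meas}
Let $b_0\in\dot L^2(\TT)$. For $\Pi$-almost every $b$, the series $\sum_kb_k\int_0^T\phi_k(X_t)\,dX_t$ converges almost surely to $\int_0^Tb(X_t)\,dX_t$. With this choice \eqref{eq: lik} is jointly measurable, and the denominator in \eqref{eq: post} is almost surely positive and finite.
\end{lemma}

\emph{Contraction around $b_0$ at the rate $\eps_T$} means that $\Pi(\|b-b_0\|_2\ge M_T\eps_T\given X^T)\to0$ in probability as $T\to\infty$, whenever $M_T\to\infty$. The following are Theorems 3.2--3.4 of \cite{WZ}.

\subsection{Fixed hyperparameters}

\begin{theorem}\label{thm: 1}
Suppose that $\beta>0$ and $b_0\in\dot H^\beta(\TT)$. In \eqref{eq: p} take $\alpha=\beta$ and a constant $L>0$. Then we have contraction around $b_0$ at the rate $T^{-\beta/(1+2\beta)}$.
\end{theorem}

\subsection{Prior on the scale}

A random scale gives adaptation over a bounded range of regularities.

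\begin{theorem}\label{thm: 2}
In \eqref{eq: p} take a constant $\alpha>0$ and $L=E^{1/2+\alpha}/\sqrt T$, with $E$ standard exponential. Then for every $\beta\in(0,\alpha+1/2]$ and $b_0\in\dot H^\beta(\TT)$ we have contraction around $b_0$ at the rate $T^{-\beta/(1+2\beta)}$.
\end{theorem}

\subsection{Prior on the GP regularity}

To adapt to all regularities, $\alpha$ is drawn from the probability density
\[
\lambda_T(x)=C_T^{-1}\exp\big(-T^{1/(1+2x)}\big),\qquad 0<x\le\log T.
\]

\begin{theorem}\label{thm: 3}
In \eqref{eq: p} take $L=1$ and $\alpha\sim\lambda_T$. Then for every $\beta>0$ and $b_0\in\dot H^\beta(\TT)$ we have contraction around $b_0$ at the rate $T^{-\beta/(1+2\beta)}$.
\end{theorem}

\section{Auxiliary results}\label{sec: aux}

\subsection{General contraction rate result}

Define
\[
\eps_T=T^{-\beta/(1+2\beta)},\qquad n=T\eps_T^2=T^{1/(1+2\beta)},\qquad m=(TL^2)^{1/(1+2\alpha)}.
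\]
Thus $n$ is the number of coefficients worth estimating, while $m$ is the effective dimension of the prior, in the sense that
\begin{equation}\label{eq: m}
T\sigma_k^2=(m/k)^{1+2\alpha}.
\end{equation}
Neither needs to be an integer. The following theorem asks that $m$ has a fair chance of being of order $n$, and little chance of being much larger.

\begin{theorem}\label{thm: general}
Let $\beta>0$ and $b_0\in\dot H^\beta(\TT)$. Suppose there are constants $A\ge1$ and $\gamma>0$, with $\gamma\ge\beta-1/2$, such that for all large $T$,
\begin{align}
\Pi(n/A\le m\le An,\ \gamma\le\alpha\le A)&\ge e^{-An},\label{eq: c1}\\
\Pi(m>x\ \text{ or }\ \alpha<\gamma)&\le Ae^{-x}\qquad\text{for } An\le x\le n\log T.\label{eq: c2}
\end{align}
Then we have contraction around $b_0$ at the rate $\eps_T$.
\end{theorem}

The rest of this section contains the proof. The constants in $\lesssim$ and $\asymp$ depend only on $b_0,\beta,\gamma$ and $A$. For $h\in\dot L^2(\TT)$ put
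\[
I(h)=\int_0^Th(X_t)\,dB_t,\qquad Q(h)=\int_0^Th^2(X_t)\,dt,\qquad \xi_k=I(\phi_k).
\]
By the SDE,
\[
\ell(b):=\log\frac{p_b(X^T)}{p_{b_0}(X^T)}=I(b-b_0)-\tfrac12Q(b-b_0),
\]
and we may replace $p_b$ by $e^{\ell(b)}$ in \eqref{eq: post}. The version in Lemma \ref{lem: meas} amounts to reading $I(b-b_0)$ as $\sum b_k\xi_k-I(b_0)$. Since $e^{\ell(b)}$ is the terminal value of a positive local martingale that starts at $1$,
\begin{equation}\label{eq: one}
\EE e^{\ell(b)}\le1.
\end{equation}
We also record two tail sums. Comparison with an integral and the identity $T=n^{1+2\beta}$ give, for $x>0$,
\begin{equation}\label{eq: tails}
\sum_{k>x}(x/k)^{1+2\gamma}\le1+\frac{x}{2\gamma},\qquad
T\sum_{k>x}b_{0,k}^2\lesssim Tx^{-2\beta}=n(n/x)^{2\beta}.
\end{equation}

\subsection{Occupation times}

The next lemma contains all we need to know about the diffusion. The reason behind it is that by time $T$ the path has visited about $\sqrt T$ periods, with local time about $\sqrt T$ in each.

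We use two textbook facts. A continuous local martingale that starts at $0$ and has quadratic variation $\tau(t)\to\infty$ equals $W_{\tau(t)}$ for a Brownian motion $W$ \cite[Theorem 3.4.6]{KS}. The occupation measure of $W$ on $[0,t]$ almost surely has a continuous, compactly supported density $\Lambda_t$, the local time, and $\Lambda_t(0)>0$ \cite[Section 3.6]{KS}. By Brownian scaling, $\Lambda_t$ has the law of $\sqrt t\,\Lambda_1(\cdot/\sqrt t)$.

\begin{lemma}\label{lem: occ}
Let $b_0\in\dot L^2(\TT)$.
\begin{enumerate}
\item[(i)] For every $h\in\dot L^2(\TT)$ we have $\EE I(h)^2=\EE Q(h)\lesssim T\|h\|_2^2$.
\item[(ii)] If $\delta_T\to0$, then with probability tending to one, $Q(h)\ge\delta_TT\|h\|_2^2$ for all $h\in\dot L^2(\TT)$ simultaneously.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the scale function $s$ by $s(0)=0$ and $s'(x)=\exp(-2\int_0^xb_0)$. Then $s'$ is $1$-periodic and $1/c\le s'\le c$, where $c=e^{2\|b_0\|_2}$. It\^o's formula applies because $s'$ is absolutely continuous, and gives $s(X_t)=\int_0^ts'(X_u)\,dB_u$ (see \cite[Section 5.5.B]{KS}). Hence $s(X_t)=W_{\tau(t)}$, with $c^{-2}\le\tau'\le c^2$.

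The function $g=h^2\circ s^{-1}$ has period $r=s(1)$, and $\int_0^rg=\int_0^1h^2s'\asymp\|h\|_2^2$. Substituting $u=\tau(t)$ in $Q(h)=\int_0^Tg(W_{\tau(t)})\,dt$ we find
\begin{equation}\label{eq: tc}
c^{-2}\int_0^{T/c^2}g(W_u)\,du\le Q(h)\le c^2\int_0^{c^2T}g(W_u)\,du.
\end{equation}

(i). The density $\varphi_u$ of $W_u$ is monotone on either side of $0$, so for all $y$,
\[
\sum_{j\in\ZZ}\varphi_u(y+jr)\le r^{-1}+2\varphi_u(0)\le r^{-1}+u^{-1/2}.
\]
Therefore $\EE g(W_u)\le(r^{-1}+u^{-1/2})\int_0^rg$. Integrate over $u\le c^2T$ and use the It\^o isometry.

(ii). Fix $\eta>0$ and let $t=T/c^2$. By scaling, the event that $\Lambda_t\ge\eta\sqrt t$ on $[0,\eta\sqrt t]$ has a probability $q(\eta)$ that does not depend on $t$. On this event, for all $h$,
\[
\int_0^tg(W_u)\,du=\int g\Lambda_t\ge\eta\sqrt t\,\Big\lfloor\frac{\eta\sqrt t}{r}\Big\rfloor\int_0^rg\ge\frac{\eta^2t}{2r}\int_0^rg,
\]
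provided $\eta\sqrt t\ge r$. By \eqref{eq: tc}, the probability in (ii) is thus at least $q(\eta)$ for large $T$. Finally $q(\eta)\to1$ as $\eta\downarrow0$, since $\Lambda_1$ is continuous and positive at $0$.
\end{proof}

\subsection{The denominator}

\begin{lemma}\label{lem: den}
Under the assumptions of Theorem \ref{thm: general}, for large $T$ there is a random variable $V\ge0$ with $\EE V\lesssim n$ such that $\int e^{\ell}\,d\Pi\ge e^{-V}$ almost surely.
\end{lemma}

\begin{proof}
Let $G$ be the event in \eqref{eq: c1}. Define a probability measure $\tilde\Pi\ll\Pi$ as follows. Draw $(\alpha,L)$ from $\Pi(\cdot\given G)$, and then draw independent coefficients
\[
b_k\sim N(b_{0,k},1/T)\quad\text{for }k\le m,\qquad b_k\sim N(0,\sigma_k^2)\quad\text{for }k>m.
\]
By Jensen's inequality under $\tilde\Pi$, we have $\int e^\ell\,d\Pi\ge e^{-V}$ for
\[
V=\int|\ell|\,d\tilde\Pi+\int\log\frac{d\tilde\Pi}{d\Pi}\,d\tilde\Pi.
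\]

For the first term, $|I|\le(1+I^2)/2$ and Lemma \ref{lem: occ}(i) give $\EE|\ell(b)|\lesssim1+T\|b-b_0\|_2^2$. Given $(\alpha,L)$ in $G$, the $\tilde\Pi$-mean of $T\|b-b_0\|_2^2$ is
\[
\lfloor m\rfloor+T\sum_{k>m}(\sigma_k^2+b_{0,k}^2)\lesssim n,
\]
by \eqref{eq: m} and \eqref{eq: tails}.

The second term is a Kullback--Leibler divergence. It is the sum of $-\log\Pi(G)\le An$ and the average over $G$ of the Gaussian divergences
\[
\frac12\sum_{k\le m}\Big(\log(T\sigma_k^2)+\frac{1+Tb_{0,k}^2}{T\sigma_k^2}-1\Big)
\lesssim\sum_{k\le m}\Big(1+\log\frac mk+Tb_{0,k}^2\Big(\frac km\Big)^{2\beta}\Big).
\]
Here we used \eqref{eq: m} and the fact that $2\beta\le1+2\alpha\le1+2A$ on $G$. Since $\sum_{k\le m}\log(m/k)\le\int_0^m\log(m/x)\,dx=m$, the right-hand side is $\lesssim m+Tm^{-2\beta}\lesssim n$.
\end{proof}

\subsection{The numerator}

For deterministic $K\ge1$ and $N\ge n$, define a set of hyperparameters and an event for the data by
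\[
S=\{m\le N,\ \alpha\ge\gamma\},\qquad
\Omega=\big\{Q(h)\ge4T\|h\|_2^2/K\text{ for all }h\in\dot L^2(\TT)\big\}.
\]

\begin{lemma}\label{lem: num}
Let $b_0\in\dot H^\beta(\TT)$. There is a random variable $U\ge0$ with $\EE U\lesssim KN$ such that, almost surely on $\Omega$,
\[
\int_S\exp\Big(\ell(b)+\frac TK\|b-b_0\|_2^2\Big)\,d\Pi\le e^U.
\]
\end{lemma}

\begin{proof}
Put $h=b-b_0$ and $f=\sum_{k>N}b_{0,k}\phi_k$. On $\Omega$ the exponent is at most
\[
I(h)-\frac TK\|h\|_2^2\le\sum_{k\le N}\Big(h_k\xi_k-\frac TKh_k^2\Big)+|I(f)|+\sum_{k>N}b_k\xi_k.
\]
The $k$th term of the first sum is at most $K\xi_k^2/(4T)$. For fixed data and fixed $(\alpha,L)$, the last sum is a centred normal variable under the prior, so its exponential has mean $\exp(\frac12\sum_{k>N}\sigma_k^2\xi_k^2)$. On $S$ we have $T\sigma_k^2\le(N/k)^{1+2\gamma}$ for $k>N$. The asserted inequality therefore holds with
\[
U=\frac K{4T}\sum_{k\le N}\xi_k^2+|I(f)|+\frac1{2T}\sum_{k>N}\Big(\frac Nk\Big)^{1+2\gamma}\xi_k^2,
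\]
which does not involve $(\alpha,L)$. By Lemma \ref{lem: occ}(i) and \eqref{eq: tails}, $\EE U\lesssim KN+\sqrt n+N\lesssim KN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: general}}

Given $M_T\to\infty$, take $K=\min(\sqrt{M_T},\log T)$ and $N=Kn$. Then $K\to\infty$, so $P^{b_0}(\Omega)\to1$ by Lemma \ref{lem: occ}(ii). By \eqref{eq: one} and \eqref{eq: c2} we have $\EE\int_{S^c}e^\ell\,d\Pi\le Ae^{-N}$ for large $T$. Markov's inequality now shows that with probability tending to one,
\[
V\le N/3,\qquad U\le K^2N/2,\qquad\int_{S^c}e^\ell\,d\Pi\le e^{-2N/3}.
\]
On $F=\{\|b-b_0\|_2\ge M_T\eps_T\}$ we have $T\|b-b_0\|_2^2/K\ge M_T^2n/K\ge K^2N$. By Lemmas \ref{lem: den} and \ref{lem: num} we conclude that with probability tending to one,
\[
\Pi(F\given X^T)\le e^V\Big(e^{U-K^2N}+\int_{S^c}e^\ell\,d\Pi\Big)\le e^{N/3-K^2N/2}+e^{-N/3}.
\]
The right-hand side tends to $0$.\qed

\section{Proof of Theorem \ref{thm: 1}}\label{sec: proof1}

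Here $\alpha=\beta$ and $m=L^{2/(1+2\beta)}n$. For $\gamma=\beta$ and $A$ large enough, the probabilities in \eqref{eq: c1} and \eqref{eq: c2} equal $1$ and $0$, respectively. Hence Theorem \ref{thm: general} applies.\qed

\section{Proof of Theorem \ref{thm: 2}}\label{sec: proof2}

Here $m=E$. Consequently $\Pi(m>x)=e^{-x}$ and $\Pi(n\le m\le2n)=e^{-n}-e^{-2n}\ge e^{-2n}$. Theorem \ref{thm: general} applies with $\gamma=\alpha\ge\beta-1/2$ and $A=\max(2,\alpha)$.\qed

\section{Proof of Theorem \ref{thm: 3}}\label{sec: proof3}

Here $m=T^{1/(1+2\alpha)}$, and the density of $\alpha$ on $(0,\log T]$ is $e^{-m}/C_T$. Since $m\le e$ for $\alpha\ge\frac12\log T$, the normalising constant satisfies
\[
\tfrac12e^{-e}\log T\le C_T\le\log T.
\]
Take $\gamma=\max(\beta/2,\beta-1/2)$ and $A=\max(2e^e,\beta+1)$, and let $T$ be large.

The derivative of $\log m$ with respect to $\alpha$ lies in $[-2\log T,0]$. Hence $e^{-2}n\le m\le n$ for $\alpha\in[\beta,\beta+1/\log T]$. This interval has prior mass at least $e^{-n}/(\log T)^2\ge e^{-2n}$, which proves \eqref{eq: c1}.

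Because $\gamma<\beta$, the inequality $\alpha<\gamma$ forces $m>T^{1/(1+2\gamma)}>n\log T$. So for $x\le n\log T$ the probability in \eqref{eq: c2} equals
\[
\Pi(m>x)\le\frac{\log T}{C_T}\,e^{-x}\le Ae^{-x}.
\]
Theorem \ref{thm: general} completes the proof.\qed

\appendix

\section{Appendix: proof of Lemma \ref{lem: meas}}

We use only Lemma \ref{lem: occ}, its proof and \eqref{eq: one}, none of which involves the posterior. As $\Lambda_{c^2T}$ is bounded and compactly supported, \eqref{eq: tc} shows that $Q$ is almost surely a continuous quadratic form on $\dot L^2(\TT)$. By the Cauchy--Schwarz inequality, the linear form $b\mapsto\int_0^Tb(X_t)b_0(X_t)\,dt$ is then continuous too. Both are therefore jointly measurable.

For every $(\alpha,L)$, Lemma \ref{lem: occ}(i) gives $\EE\sum\sigma_k^2\xi_k^2\lesssim T\sum\sigma_k^2<\infty$. So for almost every path, $\sum b_k\xi_k=\sum\sigma_k\xi_kZ_k$ is a series of independent centred normal variables with summable variances. It follows that it converges $P^{b_0}\otimes\Pi$-almost everywhere. For fixed $b$ its partial sums tend to $I(b)$ in $L^2(P^{b_0})$, again by Lemma \ref{lem: occ}(i). Hence for $\Pi$-almost every $b$ its sum is $I(b)$ almost surely. Adding the continuous linear form above gives the claims about the series in the lemma and about measurability.

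Almost surely, $\ell$ is thus finite $\Pi$-almost everywhere, so $\int e^\ell\,d\Pi>0$. This integral is almost surely finite by \eqref{eq: one} and Fubini's theorem.\qed

\end{document}
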